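\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\thick}{\mathtt{thick}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tq}{\widetilde{q}}

\begin{document}

\title[The reduction theorem for levels]{A short proof of the reduction theorem
for the levels of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kuribayashi computes the level of the pullback of a relatively
$\K$-formalizable pair of maps from the cohomology algebras of the spaces.
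We give a short proof, based on the adjunction between extension and restriction
of scalars. The same argument yields a reduction theorem in which the total space
of the fibration need not be formal.
\end{abstract}

\section{Introduction}

Avramov, Buchweitz, Iyengar and Miller \cite{ABIM} measure the complexity of a
differential graded (DG) module by its {\it level}, which records how many
extensions are needed to assemble it from free modules. Kuribayashi \cite{K}
applied this notion to the cochains of a space over another space. His main
theorem \cite[Theorem 2.5]{K} states that, under a formality hypothesis, the level
of a pullback $E\times_BX\to X$ equals that of
$H^*(E)\otimes^{\Ld}_{H^*(B)}H^*(X)$ over $H^*(X)$. It underlies the computations
for bundles over $S^4$ in \cite{K} and the upper bounds in \cite{K2}.

The hypothesis is a diagram which commutes only up to homotopy, and the task is
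to deal with its four homotopies. The proof in \cite[Section 4]{K}, the only one
known to us, varies both modules and the algebra in a derived tensor product. It
builds two zigzags, with nine quasi-isomorphisms in all, which pass through tensor
products over the Baues--Lemaire cylinder. The bar resolution is then used to join them.

We treat the two maps separately. The derived tensor product is a restriction of
scalars along one map, followed by an extension of scalars along the other. A
homotopy visibly does not affect restriction. Hence it does not affect extension,
which is the left adjoint of restriction. The theorem (Theorem \ref{thm:main})
now follows from two lines of isomorphisms, (\ref{eq:upper}) and (\ref{eq:lower}).

We quote two classical results, both of which are also used in \cite{K}: the
Eilenberg--Moore theorem and change of rings for derived categories. We need
neither tensor products over the cylinder, nor the fact that its end inclusions
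are quasi-isomorphisms, nor the bar resolution, nor a comparison theorem for
$\mathrm{Tor}$ in three variables. Separating the maps also shows that the
formality of $E$ can be replaced by a condition on a single module
(Theorem \ref{thm:module}).

The ingredients have earlier sources. The idea of comparing both sides over the
model of $X$ is from \cite{K}. The homotopy invariance of restriction
(Lemma \ref{lem:homotopy}) is known; see Hinich \cite[Lemma 5.3.4]{Hi} and
Lef\`evre-Hasegawa \cite[Lemme 4.1.3.15]{LH}. We prove it by an algebraic version
of the argument with $Y\times I$ in \cite[Proposition 2.2]{K}. The use of cochains
on an interval, and the functoriality of $\mathrm{Tor}$ for homotopy commutative
diagrams, go back to Gugenheim and Munkholm \cite{GM}, \cite{Mu}. Our contribution
is the shorter deduction of the reduction theorem, together with its extension.

\section{Results}

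Fix a field $\K$, in which all cochains and cohomology take their coefficients.
Differentials have degree $+1$, tensor products obey the Koszul sign rule, and
modules are right modules. As in \cite{K}, the spaces $B$, $E$ and $X$ are
connected, have the homotopy type of CW complexes, and have finite dimensional
cohomology in each degree.

Let $\D(A)$ be the derived category of a DG algebra $A$. Put $\thick^0(A)=\{0\}$,
and let $\thick^1(A)$ consist of the retracts in $\D(A)$ of finite sums of shifts
of $A$. For $n>1$, let $\thick^n(A)$ consist of the retracts of those $M$ which
lie in an exact triangle $M_1\to M\to M_2\to\Sigma M_1$ with
$M_1\in\thick^{n-1}(A)$ and $M_2\in\thick^1(A)$.

\begin{defn}[\cite{ABIM}, \cite{K}]
The {\it level} of an object $M$ of $\D(A)$ is
$$
\level_{\D(A)}(M)=\inf\{n\geq 0\mid M\in\thick^n(A)\}\in{\mathbb N}\cup\{0,\infty\}.
$$
For a map $Y\to X$, we put $\level_X(Y)=\level_{\D(C^*(X))}(C^*(Y))$.
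\end{defn}

Let $\Lambda$ be the algebra of simplicial cochains on an interval. It has a basis
$e_0,e_1,e$ in degrees $0,0,1$, with unit $e_0+e_1$ and
$$
e_0^2=e_0,\qquad e_1^2=e_1,\qquad e_0e=ee_1=e,\qquad de_1=-de_0=e.
$$
The other products of basis elements are zero. The evaluations
$p_0,p_1:\Lambda\to\K$, with $p_i(e_j)=\delta_{ij}$, are quasi-isomorphisms of DG
algebras. A {\it homotopy} between DG algebra maps $\alpha,\beta:R\to A$ is a DG
algebra map $\Theta:R\to\Lambda\otimes A$ with $(p_0\otimes1)\Theta=\alpha$ and
$(p_1\otimes1)\Theta=\beta$. We check in the Appendix that maps which are
homotopic in the sense of \cite{K} are homotopic in this sense.

A simply-connected space $Y$ is {\it $\K$-formal} if its minimal tensor algebra
model $m_Y:TV_Y\stackrel{\simeq}{\to}C^*(Y)$ admits a quasi-isomorphism of DG
algebras $\phi_Y:TV_Y\to H^*(Y)$.

\begin{defn}[{\cite[Definition 2.3]{K}}]
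Maps $q:E\to B$ and $f:X\to B$ between $\K$-formal spaces form a
{\it relatively $\K$-formalizable} pair if there is a diagram of DG algebras
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@C35pt@R20pt{
H^*(E) & TV_E \ar[l]_{\phi_E} \ar[r]^{m_E} & C^*(E)\\
H^*(B) \ar[u]^{H^*(q)} \ar[d]_{H^*(f)}
 & TV_B \ar[l]_{\phi_B} \ar[r]^{m_B} \ar[u]_{\tq} \ar[d]^{\tf}
 & C^*(B) \ar[u]_{C^*(q)} \ar[d]^{C^*(f)}\\
H^*(X) & TV_X \ar[l]_{\phi_X} \ar[r]^{m_X} & C^*(X)
}}
\end{equation}
whose horizontal maps are quasi-isomorphisms and whose four squares commute up to
homotopy.
\end{defn}

From now on $q:E\to B$ is a fibration and $E\times_BX\to X$ is its pullback along
$f:X\to B$. The reduction theorem reads as follows.

\begin{thm}[{Kuribayashi \cite[Theorem 2.5]{K}}]\label{thm:main}
If $E$, $B$ and $X$ are $\K$-formal and $(q,f)$ is relatively $\K$-formalizable, then
$$
\level_X(E\times_BX)
=\level_{\D(H^*(X))}\bigl(H^*(E)\otimes^{\Ld}_{H^*(B)}H^*(X)\bigr).
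$$
\end{thm}

Our proof uses the top row of (\ref{eq:diagram}) only to identify one module. It
therefore gives the following extension.

\begin{thm}\label{thm:module}
Let $B$ and $X$ be $\K$-formal, and suppose given only the lower two squares of
{\rm(\ref{eq:diagram})}. Let $M$ be a DG $H^*(B)$-module which is isomorphic to
$C^*(E)$ in $\D(TV_B)$, where $TV_B$ acts through $\phi_B$ and $C^*(q)m_B$,
respectively. Then
$$
\level_X(E\times_BX)
=\level_{\D(H^*(X))}\bigl(M\otimes^{\Ld}_{H^*(B)}H^*(X)\bigr).
$$
\end{thm}

Section 3 states the two results that we quote, and Section 4 proves both
theorems. Section 5, on which the proofs do not depend, applies
Theorem \ref{thm:module} to fibrations over ${\mathbb C}P^\infty$.

\section{Change of rings and the levels}

A DG algebra map $u:R\to A$ determines two exact functors: the restriction
$u^*:\D(A)\to\D(R)$ and the extension $u_!=-\otimes^{\Ld}_RA:\D(R)\to\D(A)$.
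Explicitly, $u_!M=F\otimes_RA$ for a semifree resolution $F\to M$.

\begin{thm}[{\cite[Section 6]{Ke}, \cite[Part III, Proposition 4.2]{KM},
\cite[12.6, 12.7]{Y}}]\label{thm:rings}
The functor $u_!$ is left adjoint to $u^*$. If $u$ is a quasi-isomorphism, the two
functors are mutually inverse equivalences.
\end{thm}

Since $(vu)^*=u^*v^*$, uniqueness of adjoints gives $(vu)_!\cong v_!u_!$.

Suppose that $u$ is a quasi-isomorphism. Then $u_!R\cong A$ and $u^*A\cong R$.
Exact functors preserve shifts, finite sums, retracts and triangles, so $u_!$ and
$u^*$ carry $\thick^n(R)$ and $\thick^n(A)$ into each other. Thus
\begin{equation}\label{eq:level}
\level_{\D(A)}(u_!M)=\level_{\D(R)}(M)\qquad\text{for all }M\in\D(R).
\end{equation}

\begin{thm}[{Eilenberg--Moore; see \cite[Theorem 3.2]{Sm},
\cite[Theorem 7.5]{FHT}}]\label{thm:EM}
Let $B$ and $X$ be simply-connected, and let $\varepsilon:F\to C^*(E)$ be a
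semifree resolution over $C^*(B)$. Then the map
$$
F\otimes_{C^*(B)}C^*(X)\to C^*(E\times_BX),\qquad
z\otimes x\mapsto\mathrm{pr}_E^*(\varepsilon z)\smile\mathrm{pr}_X^*(x),
$$
is a quasi-isomorphism.
\end{thm}

This map is right $C^*(X)$-linear. Hence $C^*(f)_!\,C^*(E)\cong C^*(E\times_BX)$
in $\D(C^*(X))$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:module}}

\begin{lem}\label{lem:homotopy}
If $\alpha,\beta:R\to A$ are homotopic, then $\alpha^*\cong\beta^*$ and
$\alpha_!\cong\beta_!$.
\end{lem}

\begin{proof}
Let $\Theta$ be a homotopy. For a DG $A$-module $M$, the complex
$\Lambda\otimes M$ is a DG $\Lambda\otimes A$-module, and
$$
\alpha^*M\xleftarrow{\ p_0\otimes1\ }\Theta^*(\Lambda\otimes M)
\xrightarrow{\ p_1\otimes1\ }\beta^*M
$$
are quasi-isomorphisms of DG $R$-modules, natural in $M$. So $\alpha^*\cong\beta^*$
as functors $\D(A)\to\D(R)$, and their left adjoints are isomorphic too.
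\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(A,u)$ stand for either $(C^*,m)$ or $(H^*,\phi)$. Put $N=\tq^{\,*}TV_E$ and
$M=A(q)^*A(E)$. Since $u_E$ is a quasi-isomorphism, Lemma \ref{lem:homotopy}
applied to the upper square gives
\begin{equation}\label{eq:upper}
N\cong(u_E\,\tq\,)^*A(E)\cong(A(q)\,u_B)^*A(E)=u_B^*M.
\end{equation}
Apply the lemma to the lower square, and then Theorem \ref{thm:rings} to $u_B$.
This gives
\begin{equation}\label{eq:lower}
(u_X)_!\,\tf_!\,N\cong A(f)_!\,(u_B)_!\,u_B^*M\cong A(f)_!\,M .
\end{equation}
By (\ref{eq:level}), the level of $A(f)_!\,M=A(E)\otimes^{\Ld}_{A(B)}A(X)$ over
$A(X)$ is therefore $\level_{\D(TV_X)}(\tf_!N)$, for both choices of $(A,u)$. For
$A=H^*$ this level is the right-hand side of the asserted equality. For $A=C^*$ it
is the left-hand side, by Theorem \ref{thm:EM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
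Formula (\ref{eq:lower}) uses only the lower square and an isomorphism
$N\cong u_B^*M$. Take $N=m_B^*C^*(E)\cong\phi_B^*M$, and apply it to the
$C^*(B)$-module $C^*(E)$ and to the given $H^*(B)$-module $M$. By (\ref{eq:level})
and Theorem \ref{thm:EM}, both levels equal $\level_{\D(TV_X)}(\tf_!N)$.
\end{proof}

\begin{rem}
The proof also identifies the modules. In the setting of Theorem \ref{thm:main},
the two instances of (\ref{eq:lower}) show that
$$
(\phi_X)_!\,m_X^*\,C^*(E\times_BX)\cong(\phi_X)_!\,\tf_!N
\cong H^*(E)\otimes^{\Ld}_{H^*(B)}H^*(X),
$$
which recovers \cite[Lemma 4.1]{K}. Moreover, once homotopies are written as maps
to $\Lambda\otimes A$, the proof uses neither the freeness nor the minimality of
the algebras in the middle column of (\ref{eq:diagram}).
\end{rem}

\section{A computational example}

\begin{ex}
Let $B={\mathbb C}P^\infty$, so that $H^*(B)=\K[t]$ with $\deg t=2$, and let $X$ be
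$\K$-formal. We show that the formula of Theorem \ref{thm:main} holds for every map
$f:X\to B$ and every fibration $q:E\to B$, whether or not $E$ is formal.

Take $TV_B=\K[t]$ and $\phi_B=\mathrm{id}$, and let $m_B(t)$ be a cocycle
representing $t$. After composing $\phi_X$ with an automorphism of $H^*(X)$, we may
assume that $\phi_X$ and $m_X$ induce the same map on cohomology. Choose a cocycle
$\tf(t)\in TV_X$ whose image under $\phi_X$ is $c=H^*(f)(t)$. Then the lower left
square of (\ref{eq:diagram}) commutes. The cocycles $a=C^*(f)m_B(t)$ and
$b=m_X\tf(t)$ both represent $c$, so $b-a=dw$ for some $w$. The assignment
$t\mapsto e_0\otimes a+e_1\otimes b+e\otimes w$ is a homotopy for the lower right
square.

Next take a graded free resolution $0\to F_1\to F_0\to H^*(E)\to0$ over $\K[t]$.
Send a basis of $F_0$ to representing cocycles in $C^*(E)$. A basis of $F_1$ then
goes to coboundaries. Choosing primitives for them gives a $\K[t]$-linear
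quasi-isomorphism from the cone of $F_1\to F_0$ to $C^*(E)$. This cone is also
quasi-isomorphic to $H^*(E)$, so Theorem \ref{thm:module} applies with $M=H^*(E)$.

Suppose for instance that $H^*(E)$ is finitely generated over $\K[t]$, and that its
torsion summands are shifts of $\K[t]/(t^{k_j})$ with $k_j\geq1$. Then
$$
\level_X(E\times_BX)=
\begin{cases}
1&\text{if $c^{k_j}=0$ for all $j$,}\\
2&\text{otherwise.}
\end{cases}
$$
Indeed, the derived tensor product is a non-zero finite sum of shifts of $H^*(X)$
and of the cones of multiplication by the $c^{k_j}$ on $H^*(X)$. Its level is thus
at most $2$, and is $1$ if all $c^{k_j}$ vanish. If $c^{k_j}\neq0$, then $c^{k_j}$
annihilates the class of $1$, which is a non-zero class of lowest degree in the
cohomology of the corresponding cone. That cohomology is therefore not free, and
hence not projective, over the connected algebra $H^*(X)$. Since objects of level
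$1$ have projective cohomology, the level is $2$.
\end{ex}

\section{Appendix}

In \cite{K}, homotopy is defined through the cylinder $TV\wedge I$ of Baues and
Lemaire \cite{BL}. This DG algebra is freely generated by two copies
$x\mapsto x'$, $x\mapsto x''$ of $TV$ and by elements $sv$ for $v\in V$. One has
$d(sv)=v''-v'-S(dv)$, where $S:TV\to TV\wedge I$ is determined by
$$
S(v)=sv,\qquad S(xy)=S(x)\,y''+(-1)^{\deg x}x'\,S(y).
$$
A homotopy between $\alpha,\beta:TV\to A$ in that sense is a DG algebra map
$\Phi:TV\wedge I\to A$ with $\Phi(x')=\alpha(x)$ and $\Phi(x'')=\beta(x)$.

Given $\Phi$, put
$$
\Theta(x)=e_0\otimes\alpha(x)+e_1\otimes\beta(x)+e\otimes\Phi S(x).
$$
The product rule for $S$ shows that $\Theta$ is an algebra map. For $v\in V$ we have
$$
d\Theta(v)-\Theta(dv)=e\otimes\Phi\bigl(v''-v'-d(sv)-S(dv)\bigr)=0.
$$
As $V$ generates $TV$, the map $\Theta$ commutes with $d$. It is thus a homotopy in
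the sense of Section 2.

\end{document}
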